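\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{cor}[te]{Corollary}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{rem}[te]{Remark}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\o{\omega}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\up{{\uparrow}}
\def\pc{\preccurlyeq_c}
\def\la{\langle}
\def\ra{\rangle}
\def\he{\mathop{\rm ht}\nolimits}
\def\St{{\rm St}}
\def\Tr{{\rm Tr}}
\def\WF{{\rm WF}}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large\bf A LOCAL CHARACTERIZATION OF REVERSIBLE TREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A tree is reversible iff all its bijective endomorphisms (condensations) are automorphisms.
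Kurili\'c proved that a tree is non-reversible iff it has a critical node or an archetypical subtree;
the second notion includes the requirement that a certain map extends to a condensation of the whole tree.
We remove that requirement: a tree of any size and height is non-reversible iff it has a
{\it critical node}, a {\it sliding node} or a pair of {\it twin nodes}.
These conditions only compare upper parts of the tree in the condensational preorder.
In particular, a tree with finite nodes is reversible iff it has no twins.

The trees all of whose initial subtrees are reversible are characterized by an explicit list of forbidden initial subtrees.
Consequently, a tree with finite nodes which does not embed ${}^{<\o}2$ is reversible.

For reversibility itself no such explicit criterion, and indeed no Borel criterion, exists.
The property is complete coanalytic for countable trees of height $3$,
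and for countable trees of height $\o+2$ with nodes of size at most $2$. Both heights are optimal.
\end{abstract}

\section{Introduction}\label{S1}
A bijective homomorphism between relational structures is called a {\it condensation},
and a structure is {\it reversible} iff each of its self-condensations is an automorphism.
We write $X\pc Y$ iff there is a condensation from $X$ onto $Y$,
$X\sim_c Y$ iff $X\pc Y\pc X$, and $X\prec_c Y$ iff $X\pc Y$ and $X\not\sim_c Y$.

Here the structures are set-theoretic trees, not necessarily rooted.
Those with finite levels are reversible by a theorem of Kukie\l a \cite{Kuk},
and the reversible disjoint unions of well orders were determined by Kurili\'c and Mora\v ca \cite{KMwo}.
The same authors described how reversibility can be lost in a disjoint union.
\begin{fac}[\cite{KM}, Theorem 1.2]\label{FKM}
Let $X_i$, $i\in I$, be disjoint, connected and reversible binary structures.
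Their union is non-reversible iff one of the following holds:

(a) there is a non-injective surjection $F:I\to I$ with $\bigcup_{F(i)=j}X_i\pc X_j$, for all $j\in I$;

(b) there are distinct $i_n\in I$, $n\in\Z$, with $X_{i_n}\pc X_{i_{n+1}}$ for all $n$, and the $X_{i_n}$ are not all isomorphic.
\end{fac}
This does not give a recursive description of reversible trees, since it says nothing about limit levels
and the passage from a tree to its upper parts need not terminate.
The characterization covering all trees is due to Kurili\'c.
\begin{fac}[\cite{Kur}, Theorem 4.2]\label{FKur}
The non-reversible trees are exactly those having a critical node or an archetypical subtree.
\end{fac}
A node $N$ is {\it critical} iff some self-condensation of its upward closure $N\up$ takes a point of $N$ out of $N$;
this is condition (a) above for the components of $N\up$ (Fact \ref{Fcrit}).
An archetypical subtree consists of chains $P_n$, $n\in\Z$, of equal length, each continued by two points,
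which are incomparable for $n\leq0$ and comparable for $n>0$.
It is part of the definition that the shift $n\mapsto n+1$ of this configuration {\it extends to a condensation of the whole tree}.
Thus, to recognize an archetypical subtree one must already have a witness of non-reversibility.

In Section \ref{S3} we obtain a characterization with no extension requirement (Theorem \ref{Tmain}).
Archetypical subtrees are replaced by two local obstructions.
A {\it sliding node} is a strict form of condition (b).
The new obstruction is a pair of {\it twins}: two nodes $N$ and $M$ on a limit level with $N\up\prec_c M\up$,
such that on every lower level the nodes below them have $\sim_c$-equivalent upward closures.
For trees with finite nodes, twins are the only obstruction.

One would like to go further and eliminate the relation $\pc$ as well.
In Section \ref{S4} this is done for the hereditary form of the problem:
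we list the trees which must be omitted in order that all initial subtrees be reversible (Theorem \ref{Tbasis}).
The model for this result is Kukie\l a's characterization of the posets all of whose {\it suborders} are reversible \cite{Kuk1}.
As a consequence we strengthen the sufficient conditions for trees with finite nodes given in \cite[Theorem 5.1]{Kur}.

In Section \ref{S5} we show that for reversibility itself the elimination is impossible.
Each of the three obstructions defines a complete analytic set of countable trees,
already at height $3$, $3$ and $\o+2$ respectively, and these heights cannot be lowered (Theorem \ref{Tcomp}).
By contrast, the reversible sequences of natural numbers, which code the reversible unions of finite chains, form a Borel set \cite{KMseq}.

\section{Preliminaries}\label{S2}
\paragraph{Basic definitions and notation}
In a {\it tree} $T$ every set $(\cdot,t)=\{s:s<t\}$ is well ordered; its order type is $\he(t)$.
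The points of height $\a$ form the level $L_\a$, those of height $<\a$ form $T|\a$, and the height of $T$ is the least $\a$ with $L_\a=\emptyset$.
A {\it node} is a maximal non-empty set of points with the same predecessors.
We put $[t,\cdot)=\{s:s\geq t\}$ and $A\up=\bigcup_{t\in A}[t,\cdot)$; subsets of $T$ are regarded as trees with the induced order.
An {\it initial subtree} is a downwards closed subset, and a point is {\it isolated} iff it is comparable with no other point.

A {\it path} is a downwards closed chain $P$, possibly empty. Its {\it length} is its order type,
$P(\xi)$ is its point of height $\xi$, and $P|\xi$ is its initial part of length $\xi$. Let
$$
T_P=\{t\in T: s<t \mbox{ for all } s\in P\},\qquad N_P=\{t\in T:(\cdot,t)=P\}.
$$
So $T_P=N_P\up$, $T_\emptyset=T$, and the nodes are the non-empty sets $N_P$.
A condensation between rooted trees maps the root to the root. Hence, for paths $P$ and $Q$ of length $>\xi$,
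\begin{equation}\label{Eroot}
[P(\xi),\cdot)\sim_c[Q(\xi),\cdot)\iff T_{P|(\xi+1)}\sim_c T_{Q|(\xi+1)}.
\end{equation}

Disjoint unions are denoted by $\sqcup$, $\bigsqcup_\kappa X$ is the union of $\kappa$ copies of $X$,
and $\xi+X$ is $X$ placed above a chain of type $\xi$.
The {\it star} $\St_k=1+\bigsqcup_k1$ has a {\it centre} and $k$ {\it leaves}.
We identify the branches of ${}^{<\o}2$ with the $2$-adic integers, so that $\Z\subset{}^\o2$.
The addition of $1$ is induced by an automorphism $\sigma$ of ${}^{<\o}2$.
For an integer $n\neq0$, $v(n)$ is the largest $k$ with $2^k\mid n$.

\paragraph{Elementary facts}
A map $f$ between trees {\it raises} $t$ iff $\he(f(t))>\he(t)$.
The facts below are essentially contained in \cite{Kur} and \cite{KM}; we include the short proofs.
\begin{fac}\label{Fht}
Let $f:X\to Y$ be a condensation between trees.

(a) $\he(t)\leq\he(f(t))$, for all $t\in X$. So preimages of minimal points are minimal.

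(b) If $f$ raises no point of $X|\a$, then it maps $X|\a$ isomorphically onto $Y|\a$.
Moreover, if $P$ is a path of length $\leq\a$, then $f[P]$ is a path of the same length and $f[X_P]=Y_{f[P]}$.

(c) $f$ is an isomorphism iff it raises no point.
\end{fac}
\dok
(a) The map $f$ embeds $(\cdot,t)$ into $(\cdot,f(t))$.

(b) By (a), $t\in X|\a$ iff $f(t)\in Y|\a$, and in that case the two heights agree.
Let $s\in X|\a$, $t\in X$ and $f(s)<f(t)$. Then $\he(s)<\he(t)$, so there is $s'<t$ with $\he(s')=\he(s)$.
Now $f(s)$ and $f(s')$ are predecessors of $f(t)$ of equal height, whence $s=s'<t$.
Thus $s<t\Leftrightarrow f(s)<f(t)$, for all $s\in X|\a$ and $t\in X$, and all the claims follow.

(c) Apply (b) with $\a$ large enough.
\kdok
\begin{fac}\label{Fnode}
If $N$ is a node of $T$ and $N\up$ is non-reversible, then so is $T$.
\end{fac}
\dok
The set $N\up$ is upwards closed and all its points have the same predecessors outside $N\up$.
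So each self-condensation of $N\up$, extended by the identity, is a condensation of $T$.
\kdok
\begin{fac}\label{Fcrit}
A node $N$ is critical iff there is a non-injective surjection $F:N\to N$ such that $F^{-1}[\{t\}]\up\pc[t,\cdot)$, for all $t\in N$.
If $N$ is critical, then $N$ and $N\up\setminus N$ are infinite.
\end{fac}
\dok
Let $h$ be a self-condensation of $N\up$, $b\in N$ and $h(b)\notin N$. For $x\in N$ let $F(x)$ be the point of $N$ with $F(x)\leq h(x)$.
Then $h$ maps $F^{-1}[\{t\}]\up$ onto $[t,\cdot)$, so $F$ is onto.
The points $b$ and $h^{-1}(F(b))$ of $N$ are distinct and have the same image under $F$.
Also, $h^{-1}$ injects $N$ into $N\setminus\{b\}$, and $h$ injects $N\up\setminus N$ into its proper subset omitting $h(b)$; so both sets are infinite.

Conversely, given $F$, the union of the corresponding condensations is a self-condensation of $N\up$.
Of two points in one fibre of $F$, at most one is mapped into $N$.
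\kdok

\section{Sliding nodes and twins}\label{S3}
We call a node $N$ {\it sliding} iff it contains distinct points $t_n$, $n\in\Z$, such that
$$
\cdots\pc[t_{-1},\cdot)\pc[t_0,\cdot)\prec_c[t_1,\cdot)\pc[t_2,\cdot)\pc\cdots.
$$
Two nodes $N_P$ and $N_Q$ are {\it twins} iff $P$ and $Q$ have the same limit length $\d>0$ and

(t1) $T_{P|\xi}\sim_c T_{Q|\xi}$, for all $\xi<\d$;

(t2) $T_P\prec_c T_Q$.

\noindent
No coherence is required between the condensations witnessing (t1) for different $\xi$, or between them and a condensation witnessing (t2).
\begin{te}\label{Tmain}
A tree is non-reversible iff it has a critical node, a sliding node or a pair of twins.
\end{te}
The two implications are Propositions \ref{Psuf} and \ref{Pnec}.
Both rest on a cancellation lemma, which holds in the absence of the first two obstructions.
\begin{lem}\label{Lcan}
Let $N$ and $M$ be nodes such that $N\up\sim_c M\up$, and let $N$ be neither critical nor sliding.

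(a) If $h:N\up\to M\up$ is any condensation, then $h[N]=M$ and $[t,\cdot)\sim_c[h(t),\cdot)$, for all $t\in N$.

(b) If $x\in N$, $y\in M$ and $[x,\cdot)\sim_c[y,\cdot)$, then $(N\setminus\{x\})\up\pc(M\setminus\{y\})\up$.
\end{lem}
\dok
(a) Take a condensation $k:M\up\to N\up$ and let $e=k\circ h$. Since $N$ is not critical, $e[N]\subset N$.
By Fact \ref{Fht}(a) this gives $h[N]=M$ and then $k[M]=N$. Thus $e$ permutes $N$ and, by Fact \ref{Fht}(b) with $\a=1$,
$$
[t,\cdot)\pc[h(t),\cdot)\pc[e(t),\cdot),\quad\mbox{for all }t\in N.
$$
Fix $t\in N$ and put $t_n=e^n(t)$, so that $[t_n,\cdot)\pc[t_{n+1},\cdot)$ for all $n\in\Z$.
If the orbit of $t$ is finite, then $[t_1,\cdot)\pc[t_0,\cdot)$ by transitivity.
If it is infinite, the same holds because $N$ is not sliding. Hence $[t,\cdot)\sim_c[h(t),\cdot)$.

(b) By (a) there is a bijection $\pi:N\to M$ with $[t,\cdot)\sim_c[\pi(t),\cdot)$ for all $t\in N$.
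Since $[\pi(x),\cdot)\sim_c[y,\cdot)$, composing $\pi$ with a transposition we may assume that $\pi(x)=y$.
Now take the union of condensations $[t,\cdot)\to[\pi(t),\cdot)$ over $t\in N\setminus\{x\}$.
\kdok
\begin{prop}\label{Psuf}
A tree $T$ with a critical node, a sliding node or a pair of twins is non-reversible.
\end{prop}
\dok
If $N$ is critical, then $N\up$ is non-reversible by definition.
If $N$ is sliding, condense each $[t_n,\cdot)$ onto $[t_{n+1},\cdot)$ and fix the rest of $N\up$.
This is not an automorphism, since $[t_0,\cdot)\not\cong[t_1,\cdot)$. In both cases Fact \ref{Fnode} applies.

So we may assume that $T$ has no critical or sliding nodes and that $N_P$ and $N_Q$ are twins on the level $\d$. For $\xi<\d$ let
$$
E_\xi=(N_{P|\xi}\setminus\{P(\xi)\})\up,\qquad E'_\xi=(N_{Q|\xi}\setminus\{Q(\xi)\})\up.
$$
If $t\notin P\cup T_P$ and $\xi$ is least such that $P(\xi)\not\leq t$, then $t\in E_\xi$.
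So $T$ is partitioned into $P$, $T_P$ and the sets $E_\xi$, $\xi<\d$.
The only comparabilities between different parts are that $P$ lies below $T_P$ and that $P|\xi$ lies below $E_\xi$.
The same holds for $Q$, $T_Q$ and the sets $E'_\xi$.

Let $\xi<\d$. As $\d$ is a limit, (t1) applies to both $\xi$ and $\xi+1$.
By (\ref{Eroot}) and Lemma \ref{Lcan}(b) there is a condensation $h_\xi:E_\xi\to E'_\xi$ (both sets may be empty).
By (t2) there is a condensation $h:T_P\to T_Q$, and it is not an isomorphism. Then
$$\textstyle
\{\la P(\xi),Q(\xi)\ra:\xi<\d\}\cup h\cup\bigcup_{\xi<\d}h_\xi
$$
is a condensation of $T$ and not an automorphism.
\kdok
\begin{prop}\label{Pnec}
A non-reversible tree $T$ without critical and sliding nodes has a pair of twins.
\end{prop}
\dok
Let $f$ be a condensation of $T$ which is not an automorphism, and let $b$ be a point of least height, say $\a$, raised by $f$.
Put $P=(\cdot,b)$ and $Q=f[P]$. By Fact \ref{Fht}(b), $Q$ is a path of length $\a$ and
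\begin{equation}\label{Emap}
f[T_{P|\xi}]=T_{Q|\xi},\quad\mbox{for all }\xi\leq\a.
\end{equation}
Since $b\in N_P$ and $f(b)\notin N_Q$, Lemma \ref{Lcan}(a) shows that $T_P\not\sim_c T_Q$.
Let $\d\leq\a$ be the least ordinal such that $T_{P|\d}\not\sim_c T_{Q|\d}$. Clearly $\d>0$.

Suppose that $\d=\xi+1$. Then $T_{P|\xi}\sim_c T_{Q|\xi}$, and Lemma \ref{Lcan}(a), applied to the restriction of $f$ to $T_{P|\xi}$,
gives $[P(\xi),\cdot)\sim_c[Q(\xi),\cdot)$. By (\ref{Eroot}) this contradicts the choice of $\d$.
So $\d$ is a limit ordinal. Its minimality gives (t1) for $P|\d$ and $Q|\d$, and (\ref{Emap}) gives (t2).
\kdok
\begin{cor}\label{Cmain}
(a) A tree with finite nodes is reversible iff it has no twins.
In particular, it is reversible if $[s,\cdot)\not\sim_c[t,\cdot)$ whenever $s$ and $t$ are distinct points of one node.

(b) A tree of height $\leq\o+1$ is reversible iff it has neither critical nor sliding nodes.
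\end{cor}
\dok
(a) Critical and sliding nodes are infinite. If $N_P$ and $N_Q$ are twins and $\xi$ is least with $P(\xi)\neq Q(\xi)$,
then these two points lie in one node, and $[P(\xi),\cdot)\sim_c[Q(\xi),\cdot)$ by (t1) and (\ref{Eroot}).

(b) For twins in such a tree, $T_P$ and $T_Q$ would be antichains, which is incompatible with (t2).
\kdok
\begin{ex}\rm
{\it None of the three obstructions can be omitted.}
The tree $\o\sqcup\bigsqcup_\o1$ has only the first one, and $\bigsqcup_\o\St_2\sqcup\bigsqcup_\o3$ has only the second.
For the third, place above each branch $n\in\Z$ of ${}^{<\o}2$ a two-point antichain if $n\leq0$, and a two-point chain if $n>0$.
The nodes are finite, and $\sigma$ extends to a condensation which is not an automorphism.
\end{ex}
\begin{ex}\rm
{\it In {\rm (t1)} the relation $\sim_c$ cannot be replaced by isomorphism, even for countable trees with finite nodes.}
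Choose $x_j\in{}^\o2$, $j\geq3$, dense in ${}^\o2$ and pairwise incongruent modulo $\Z$.
Above the branch $x_j+n$ of ${}^{<\o}2$ place
$$\textstyle
\bigsqcup_j1\ \mbox{ if }n<0,\qquad Z_j:=2\sqcup\bigsqcup_{j-2}1\ \mbox{ if }n=0,\qquad \St_{j-1}\ \mbox{ if }n>0.
$$
Since $\bigsqcup_j1\prec_c Z_j\prec_c\St_{j-1}$, the map $\sigma$ extends to a condensation which is not an automorphism.
However, $Z_j$ occurs above exactly one branch, and each $u\in{}^{<\o}2$ lies on some $x_j$.
So $[u,\cdot)\not\cong[u',\cdot)$ for any two distinct points $u,u'$ of the same finite level.
\end{ex}

\section{Initial subtrees. Trees with finite nodes}\label{S4}
Let $\bar\xi=\la\xi_k:k\in\o\ra$ be a strictly increasing sequence of ordinals and $\a\geq\sup_k\xi_k$.
Paths $P_n$, $n\in\Z$, of length $\a$ form a {\it dyadic system} of type $\la\bar\xi,\a\ra$ iff
$$
P_m\cap P_n\mbox{ has length }\xi_{v(m-n)},\quad\mbox{whenever }m\neq n.
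$$
Let $O(\bar\xi,\a)$ be the tree consisting of such a system and, immediately above each $P_n$,
a two-point antichain if $n\leq0$, and a two-point chain if $n>0$.
It is archetypical in the sense of \cite{Kur}.
With $D=\bigsqcup_\o1$, the following trees will be called {\it basic} (here $\xi$ is any ordinal and $1\leq n<\o$):
$$\textstyle
\xi+(D\sqcup\o),\qquad \xi+(D\sqcup(n+D)),\qquad \xi+(D\sqcup\bigsqcup_\o2),\qquad O(\bar\xi,\a).
$$
For $\xi=0$ and $n=1$ the first three are the posets $F_1$, $F_2$ and $F_3$ of \cite{Kuk1}.
\begin{te}\label{Tbasis}
Basic trees are non-reversible, and every non-reversible tree has a basic initial subtree.
Thus all initial subtrees of a tree are reversible iff none of them is basic.
\end{te}
We first prove an arithmetical lemma and then examine the orbit of a path under a condensation.
That orbit is also considered in \cite[Proposition 4.4]{Kur}; the additional step here is to follow its period level by level.
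\begin{lem}\label{Ldyad}
Let $1=q_0<q_1<\cdots$ be integers with $q_k\mid q_{k+1}$, and let $w(x)=\max\{k:q_k\mid x\}$, for $x\in\Z\setminus\{0\}$.
For each $r\geq1$ there is an injection $j:\Z\to\Z$ such that $j(n)\leq0$ for $n\leq0$, $j(n)\geq r$ for $n>0$, and
\begin{equation}\label{Eval}
w(j(m)-j(n))=v(m-n),\quad\mbox{whenever }m\neq n.
\end{equation}
\end{lem}
\dok
Take intervals $\{0\}=I_0\subset I_1\subset\cdots$ covering $\Z$, with $|I_k|=2^k$, and put $j(0)=0$.
Suppose that $j$ has been defined on $I_k$. For $n\in I_{k+1}$ let $n'$ be the element of $I_k$ congruent to $n$ modulo $2^k$.
If $n\notin I_k$, choose $j(n)\equiv j(n')+q_k\pmod{q_{k+1}}$ in the required half-line.

Let $m,n\in I_{k+1}$ be distinct. If $m'=n'$, then one of them lies in $I_k$ and $|m-n|=2^k$, so both sides of (\ref{Eval}) equal $k$.
Otherwise $v(m'-n')<k$. Since $m-n\equiv m'-n'$ modulo $2^k$ and $j(m)-j(n)\equiv j(m')-j(n')$ modulo $q_k$, both sides equal $v(m'-n')$.
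\kdok
\begin{prop}\label{Porb}
If $T$ is a non-reversible tree, then one of the following holds:

(i) there is a node $N$ such that $N$ and $N\up\setminus N$ are infinite;

(ii) there is a dyadic system $P_n$, $n\in\Z$, such that the sets $T_{P_n}$ have the same cardinality,
$|N_{P_n}|\geq2$ for $n\leq0$, and $T_{P_n}\neq N_{P_n}$ for $n>0$.

\noindent
If the nodes of $T$ are finite, then (ii) holds with a system such that, for some $l\geq 1$, we have
$|N_{P_n}|>l$ for $n\leq0$ and $|N_{P_n}|=l$ for $n>0$.
\end{prop}
\dok
Let $f$ be a condensation of $T$ which is not an automorphism, and let $b$ be a raised point of least height $\a$.
Put $R=(\cdot,b)$ and $R_n=f^n[R]$, for $n\in\Z$.
By Fact \ref{Fht}(b), $f$ restricts to an automorphism of $T|\a$, the $R_n$ are paths of length $\a$, and $f[T_{R_n}]=T_{R_{n+1}}$.
Note that $f^n(b)\in T_{R_n}$ for all $n$, and that $\he(f^n(b))>\a$ for $n>0$. For $\zeta\leq\a$ let
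$$
H_\zeta=\{n\in\Z:R_n|\zeta=R|\zeta\}.
$$
These are subgroups of $\Z$. They decrease with $\zeta$, we have $H_0=\Z$, and $H_\zeta=\bigcap_{\eta<\zeta}H_\eta$ for limit $\zeta$.
Also, $R_m|\zeta=R_n|\zeta$ iff $m-n\in H_\zeta$.

{\it Case 1}: $H_\a$ contains some $p>0$. Then $f^p$ witnesses that $N_R$ is critical, and (i) holds by Fact \ref{Fcrit}.

In the remaining cases let $\d\leq\a$ be least with $H_\d=\{0\}$.

{\it Case 2}: $\d=\zeta+1$. The points $R_n(\zeta)$, $n\in H_\zeta$, are distinct elements of one node, and there are infinitely many of them.
None is maximal, since $R_n(\zeta)<f^n(b)$. So (i) holds.

{\it Case 3}: $\d$ is a limit. The groups $H_\zeta$, $\zeta<\d$, are non-zero and have zero intersection,
so their values form a strictly decreasing sequence $q_0\Z\supset q_1\Z\supset\cdots$, where $q_0=1$.
By continuity, the least $\zeta$ with $H_\zeta=q_{k+1}\Z$ is a successor $\xi_k+1$, and $H_{\xi_k}=q_k\Z$.
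Hence, in the notation of Lemma \ref{Ldyad}, $R_m\cap R_n$ has length $\xi_{w(m-n)}$ for $m\neq n$.
So, for any $r$ and the corresponding $j$, the paths $P_n=R_{j(n)}$ form a dyadic system.

The sets $T_{R_n}$ have the same cardinality, and $T_{R_n}\neq N_{R_n}$ for $n>0$.
By Fact \ref{Fht}(a), $f^{-1}$ injects $N_{R_{n+1}}$ into $N_{R_n}$, and for $n=0$ it misses $b$.
As $N_{R_1}\neq\emptyset$, we get $|N_{R_n}|\geq2$ for $n\leq0$. This proves (ii).

If the nodes are finite, only Case 3 is possible. The numbers $|N_{R_n}|$ are then non-increasing and $|N_{R_0}|>|N_{R_1}|$.
It remains to choose $r$ so that they are constant for $n\geq r$.
\kdok
\noindent{\bf Proof of Theorem \ref{Tbasis}.}
If $X$ is $\o$, $n+D$ or $\bigsqcup_\o2$, then $X\sqcup1\sqcup1\pc X$. So $D\sqcup X$ is non-reversible, and by Fact \ref{Fnode} so is $\xi+(D\sqcup X)$.
In $O(\bar\xi,\a)$ the map $P_n(\zeta)\mapsto P_{n+1}(\zeta)$ is well defined and extends to a condensation
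which takes the antichain above $P_0$ onto the chain above $P_1$.

Now let $T$ be non-reversible. If (ii) of Proposition \ref{Porb} holds, add to each $P_n$ two points of $N_{P_n}$ if $n\leq0$,
and a point of $N_{P_n}$ with one of its immediate successors if $n>0$. This gives an initial subtree isomorphic to some $O(\bar\xi,\a)$.

Let (i) hold, with $N\subset L_\xi$. If infinitely many points of $N$ are non-maximal, we obtain the initial subtree $\xi+(D\sqcup\bigsqcup_\o2)$.
Otherwise $[t,\cdot)$ is infinite for some $t\in N$.
By K\"onig's lemma it has an initial subtree isomorphic to $\o$ or to $n+D$, for some $n\geq1$.
Adding countably many other points of $N$ and the predecessors of $N$, we obtain a basic initial subtree.
\kdok
\begin{te}\label{Tfin}
A tree $T$ with finite nodes is reversible, unless there are $l\geq1$, a cardinal $\kappa$ and a dyadic system $P_n$, $n\in\Z$, in $T$ such that
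$$
|T_{P_n}|=\kappa\mbox{ for all }n,\qquad |N_{P_n}|>l\mbox{ for }n\leq0,\qquad |N_{P_n}|=l\mbox{ for }n>0.
$$
In particular, a tree with finite nodes and with no suborder isomorphic to ${}^{<\o}2$ is reversible.
\end{te}
\dok
The first claim is contained in Proposition \ref{Porb}.
In a dyadic system we have $P_m(\xi_k)=P_n(\xi_k)$ iff $2^{k+1}\mid m-n$,
so the points $P_{2n}(\xi_k)$, for $n\in\Z$ and $k\in\o$, form a copy of ${}^{<\o}2$.
\kdok
\begin{rem}\rm
By \cite[Theorem 5.1]{Kur}, a tree with finite nodes is reversible if on each level $L_\a$, $\a\geq\o$,
either almost all nodes have the same size or the map $N\mapsto\la|N|,|N\up|\ra$ is finite-to-one.
This follows at once from Theorem \ref{Tfin}, which is strictly stronger.
Indeed, attach a new $\o$-chain to each point of an $\o$-chain, and top the new chains alternately by two-point chains and two-point antichains.
The resulting tree fails the condition of \cite{Kur} on the level $\o$, but it does not embed ${}^{<\o}2$.

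A reversible tree may have a basic initial subtree. For example, ${}^{<\o+3}2$ is reversible by Theorem \ref{Tfin},
and it has the initial subtree $O(\la k+1:k\in\o\ra,\o+1)$.
\end{rem}

\section{Trees of small height. Complexity}\label{S5}
At the lowest heights there are explicit criteria.
Trees with finite nodes and of height $\leq\o+1$ are always reversible (\cite[Theorem 5.1]{Kur}, or Corollary \ref{Cmain}(b)).
For arbitrary nodes we have the following.
\begin{prop}\label{Ptwo}
A tree $T$ of height $\leq2$ is non-reversible iff both $L_1$ and the set $I$ of isolated points are infinite.
\end{prop}
\dok
If a condensation $f$ of $T$ raises $b$, then $b\in I$ and $f(b)\in L_1$.
So $f^{-1}$ injects $I$ into $I\setminus\{b\}$ and $f$ injects $L_1$ into $L_1\setminus\{f(b)\}$, and both sets are infinite.

Conversely, let both be infinite. If some component is an infinite star, shift countably many of its leaves, leaving one uncovered.
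Otherwise choose distinct non-trivial components $Z_0,Z_1,\dots$ of non-decreasing finite sizes and embed each $Z_n$ into $Z_{n+1}$.
In both cases, fixing the other points, we get an injective endomorphism of $T\setminus I$ which misses a countable set $C$ meeting $L_1$.
Extending it by a bijection from $I$ onto $I\cup C$ we obtain a condensation which raises a point.
\kdok
One level higher, in both situations, reversibility is as complicated as it can be.
We regard trees with domain $\o$ as points of the space $2^{\o\times\o}$; the reversible ones form a coanalytic set.
Let $\Tr$ be the Polish space of non-empty sets $S\subset{}^{<\o}\o$ closed under initial segments,
and let $\WF$ be the set of those $S$ which have no infinite branch.
We use the classical fact that $\WF$ is complete coanalytic \cite[27.1]{Kech}.
\begin{te}\label{Tcomp}
There are continuous maps $S\mapsto T^i_S$, $i=1,2,3$, from $\Tr$ to trees with domain $\o$ such that $T^i_S$ is reversible iff $S\in\WF$, and

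(1) $T^1_S$ has height $3$, finite components, and no sliding nodes or twins;

(2) $T^2_S$ has height $3$ and no critical nodes or twins;

(3) $T^3_S$ has height $\o+2$ and nodes of size $\leq2$, and hence no critical or sliding nodes.

\noindent
Thus reversibility is complete coanalytic in the class of countable trees of height $\leq3$,
and in the class of countable trees of height $\leq\o+2$ with nodes of size $\leq2$.
\end{te}
The trees are constructed in Propositions \ref{P1}, \ref{P2} and \ref{P3}.
In each case $T^i_S$ is an infinite suborder of a fixed countable tree,
and whether a given point belongs to it depends on at most one question of the form ``$s\in S$?''.
Listing the points of $T^i_S$ in the order of a fixed enumeration therefore gives a continuous map.
The two classes in the last sentence of the theorem are Borel, so that sentence follows.

Fix an injection $c:{}^{<\o}\o\to\o\setminus\{0,1\}$. For $s\in{}^{<\o}\o$, with $r$ ranging over the initial segments of $s$, let
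$$\textstyle
X_s=1+\bigsqcup_{r\subseteq s}\St_{c(r)},\qquad T^1_S=\bigsqcup_{k\geq1}\bigsqcup_\o\St_k\;\sqcup\;\bigsqcup_{s\in S}X_s.
$$
\begin{prop}\label{P1}
$T^1_S$ has no sliding nodes, and it is reversible iff $S\in\WF$.
\end{prop}
\dok
The only infinite node is $L_0$. The components in a sliding sequence would have the same finite size,
and only finitely many $X_s$ have that size. So both ends of the sequence would consist of copies of one star, which is impossible.

Let $z$ be an infinite branch of $S$. We have
$$
\St_1\sqcup\St_{c(\emptyset)-1}\pc X_\emptyset,\qquad X_{z|n}\sqcup\St_{c(z|(n+1))}\pc X_{z|(n+1)},\mbox{ for }n\in\o.
$$
These condensations use up finitely many star components of each size.
Map the remaining star components isomorphically onto all of them, and fix the other $X_s$.
The result is a condensation which is not an automorphism.

Now let $S\in\WF$ and let $f$ be a condensation of $T^1_S$.
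Every point of $X_s$ lies in a three-point chain, so $f$ does not raise it.
Hence there is an injection $\pi:S\to S$ such that $f$ maps the root $x_s$ of $X_s$ to $x_{\pi(s)}$.
Let $y$ be the centre of the star $\St_{c(s)}$ in $X_s$. Then $f(y)$ is the centre of $\St_{c(r)}$ in $X_{\pi(s)}$, for some $r\subseteq\pi(s)$.

Let $f(t)$ be any leaf of the latter star. Then $t$ is maximal, and it is not minimal, since there are no isolated points.
Its predecessors are mapped into $\{f(x_s),f(y)\}$, so they belong to $\{x_s,y\}$.
Thus $t$ is a maximal point of $X_s$, and $t>y$.
So $f$ maps the leaves above $y$ onto the leaves above $f(y)$, whence $c(s)=c(r)$ and $s=r\subseteq\pi(s)$.

If $\pi(s)\neq s$ for some $s$, then by injectivity $s\subsetneq\pi(s)\subsetneq\pi^2(s)\subsetneq\cdots$, contrary to $S\in\WF$.
So $f$ maps each finite set $X_s$ onto itself, and therefore it maps the union of the star components onto itself.
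That union is reversible by Proposition \ref{Ptwo}. Hence $f$ raises no point.
\kdok
For a finite set $A\subset\o$ with characteristic function $\chi_A$, and for $A_s=\{c(r):r\subseteq s\}$, let
$$\textstyle
Y_A=1+\Big(\bigsqcup_{|A|}1\;\sqcup\;\bigsqcup_{k\in\o}\St_{2k+2-\chi_A(k)}\Big),\qquad
T^2_S=\bigsqcup_\o Y_\emptyset\;\sqcup\;\bigsqcup_{s\in S}Y_{A_s}.
$$
\begin{prop}\label{P2}
$T^2_S$ has no critical nodes, and it is reversible iff $S\in\WF$.
\end{prop}
\dok
We first show that $Y_A\pc Y_B$ iff $B\subset A$.
If $B\subset A$, move one of the $|A|$ maximal points of height $1$ into the $k$-th star, for each $k\in A\setminus B$.
Conversely, a condensation $Y_A\to Y_B$ maps the $k$-th star into the $\pi(k)$-th one, centre to centre,
where $\pi$ is injective and, by counting leaves, $\pi(k)\geq k$.
If $\pi(k)>k$ for some $k$, then $k<\pi(k)<\pi^2(k)<\cdots$.
In each of the stars with index $\pi^n(k)$, $n\geq1$, some leaf is then not the image of a point of a star.
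This is impossible, as only $|A|$ further points are available. So $\pi$ is the identity, and comparing the sizes of the stars gives $B\subset A$.

Each root of $T^2_S$ starts a three-point chain, so $L_0$ is not critical.
For every other node $N$, the tree $N\up$ is reversible by Proposition \ref{Ptwo}, so $N$ is neither critical nor sliding.
By Corollary \ref{Cmain}(b), $T^2_S$ is non-reversible iff $L_0$ is sliding.

An infinite branch $z$ of $S$ gives the sliding sequence
$$
\cdots\prec_c Y_{A_{z|1}}\prec_c Y_{A_{z|0}}\prec_c Y_\emptyset\cong Y_\emptyset\cong\cdots.
$$
Conversely, in a sliding sequence no component with index $n\leq0$ is a copy of $Y_\emptyset$.
So these components are $Y_{A_{s_n}}$, for distinct $s_n\in S$ with $s_0\subset s_{-1}\subset\cdots$, and $S\notin\WF$.
\kdok
The third construction iterates a parity device of the kind used by Cai, F\"urer and Immerman \cite{CFI}:
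even and odd binary sequences can be interchanged as soon as a single coordinate may be flipped.

Let $\Sigma=\{0,1,*\}$, and let $\Gamma$ be the group of those automorphisms of ${}^{<\o}\Sigma$ which preserve the positions of the letter $*$.
It acts on ${}^\o\Sigma$ as well. For $K,K'\subset{}^\o\Sigma$ we write $K\equiv K'$ iff $\g[K]=K'$ for some $\g\in\Gamma$.
Below, $u$ ranges over ${}^{<\o}2$, and $i$ and $\e$ over $\{0,1\}$.

Given $S\in\Tr$, we define sets $K(s,\e)\subset{}^\o\Sigma$, for all $s\in{}^{<\o}\o$.
Their members contain finitely many letters $*$, and membership is defined by recursion on the number of these letters.
\begin{itemize}
\item A sequence $x\in{}^\o2$ belongs to $K(s,\e)$ iff it has finitely many ones, and either $s\in S$ and their number is congruent to $\e$ modulo $2$, or $s\notin S$ and $\e=1$.
\item A sequence $ui{*}y$ belongs to $K(s,\e)$ iff $y\in K(s^\frown|u|,i)$.
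\item No sequence beginning with $*$ belongs to $K(s,\e)$.
\end{itemize}
Finally, let $K$ be the set of all sequences $ui{*}y$ with $y\in K(\emptyset,i)$.
\begin{lem}\label{Lpar}
(a) If $S\in\WF$, then each $\g\in\Gamma$ with $\g[K]=K$ is the identity on ${}^{<\o}2$.

(b) If $S\notin\WF$, then some $\g\in\Gamma$ with $\g[K]=K$ extends $\sigma$.
\end{lem}
\dok
(a) We first prove that $K(s,0)\not\equiv K(s,1)$, for all $s$.
If $s\notin S$, then exactly one of these sets meets the $\Gamma$-invariant set ${}^\o2$.
For $s\in S$ we use well-founded induction. Suppose that $\g[K(s,0)]=K(s,1)$, and let $\g(ui)=u'i'$.
The formula $\g(ui{*}w)=u'i'{*}\g'(w)$ defines $\g'\in\Gamma$, which maps $K(s^\frown|u|,i)$ onto $K(s^\frown|u|,i')$.
By the induction hypothesis, $i=i'$. So $\g$ preserves the last digit of every non-empty binary word, and hence it is the identity on ${}^{<\o}2$.
But $K(s,0)\cap{}^\o2\neq K(s,1)\cap{}^\o2$, a contradiction.

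If $\g[K]=K$, the same argument, using $K(\emptyset,0)\not\equiv K(\emptyset,1)$, shows that $\g$ is the identity on ${}^{<\o}2$.

(b) Let $z$ be an infinite branch of $S$. We define involutions $\g_k\in\Gamma$, $k\in\o$, simultaneously, by recursion on the length of words.
For a binary word $u$, the word $\g_k(u)$ is obtained by changing the digit $u(z(k))$, if $|u|>z(k)$, and it equals $u$ otherwise. Further,
$$
\g_k(u{*}w)=\begin{cases}\g_k(u){*}\g_{k+1}(w), & \mbox{if }|u|=z(k)+1,\\ \g_k(u){*}w, & \mbox{otherwise.}\end{cases}
$$
By induction on the number of letters $*$ in $x$ we check that, for all $k$ and $\e$,
$$
x\in K(z|k,\e)\iff\g_k(x)\in K(z|k,1-\e).
$$
For $x\in{}^\o2$ this holds because $z|k\in S$ and exactly one digit is changed. If $x$ begins with $*$, both sides are false.
Let $x=ui{*}y$. If $|u|\neq z(k)$, then $i$ and $y$ are unchanged, and both sides say that $y\in K((z|k)^\frown|u|,i)$.
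If $|u|=z(k)$, the two sides say that $y\in K(z|(k+1),i)$ and that $\g_{k+1}(y)\in K(z|(k+1),1-i)$; these are equivalent by the induction hypothesis.

Thus $\g_0$ interchanges $K(\emptyset,0)$ and $K(\emptyset,1)$. Define $\g(u)=\sigma(u)$.
Put $\g(u{*}w)=\sigma(u){*}\g_0(w)$ if $u\neq\emptyset$ and the last digits of $u$ and $\sigma(u)$ differ, and $\g(u{*}w)=\sigma(u){*}w$ otherwise.
Then $\g\in\Gamma$ and $\g[K]=K$.
\kdok
Let $B$ be obtained from ${}^{<\o}\Sigma$ by inserting, for each word $w$, one new point between $w$ and the pair $w0,w1$, and another between $w$ and $w{*}$.
The levels of $B$ are finite, its nodes have size $\leq2$, and its branches correspond to the elements of ${}^\o\Sigma$.
The two new points above $w$ have different numbers of immediate successors, so the automorphism group of $B$ can be identified with $\Gamma$.

To obtain $T^3_S$, add to $B$ one point above each branch in $K$, and two points above each branch $n\in\Z\subset{}^\o2$.
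These two points form an antichain if $n\leq0$, and a chain if $n>0$. The tree is countable, because $K$ is.
\begin{prop}\label{P3}
$T^3_S$ is reversible iff $S\in\WF$.
\end{prop}
\dok
If $S\notin\WF$, the automorphism of $B$ given by Lemma \ref{Lpar}(b) preserves $K$ and shifts $\Z$.
So it extends to a condensation taking the antichain above $0$ onto the chain above $1$.

Let $S\in\WF$ and let $f$ be a condensation of $T^3_S$.
For each $n<\o$ the map $f^{-1}$ injects the finite set $B|n$ into itself, so $f[B|n]=B|n$, and no point of $B$ is raised.
By Fact \ref{Fht}(b), $f$ restricts to some $\g\in\Gamma$, and it maps the set of points above any branch $x$ onto the set of points above $\g(x)$.
Counting these points gives $\g[K]=K$. By Lemma \ref{Lpar}(a), $\g$ fixes each branch $n\in\Z$.
So $f$ maps the two points above $n$ onto themselves, and it raises neither of them. Thus $f$ raises no point at all.
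\kdok
\begin{rem}\rm
Theorem \ref{Tcomp} marks the limits of any further simplification of Theorem \ref{Tmain}.
The models of an $L_{\o_1\o}$-sentence form a Borel set, so no such sentence characterizes reversibility in either of the two classes.
By Proposition \ref{Ptwo} and the sentence preceding it, the heights $3$ and $\o+2$ are the least for which this happens.

Moreover, a countable tree has only countably many nodes, and the existence of twins is expressed by quantifying over nodes and comparing their upward closures.
If $\pc$ were replaced in (t1) and (t2) by any Borel relation between countable trees, the resulting condition would be Borel.
By Proposition \ref{P3} it could not characterize reversibility, even for trees with nodes of size $\leq2$.
\end{rem}

\footnotesize
\begin{thebibliography}{9}
\bibitem{CFI} J.-Y.\ Cai, M.\ F\"urer, N.\ Immerman, An optimal lower bound on the number of variables for graph identification, Combinatorica 12 (1992) 389--410.
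\bibitem{Kech} A.\ S.\ Kechris, Classical Descriptive Set Theory, Graduate Texts in Mathematics 156, Springer, 1995.
\bibitem{Kuk} M.\ Kukie\l a, Reversible and bijectively related posets, Order 26 (2009) 119--124.
\bibitem{Kuk1} M.\ Kukie\l a, Characterization of hereditarily reversible posets, arXiv:1305.5085.
\bibitem{Kur} M.\ S.\ Kurili\'c, Reversible and irreversible trees, arXiv:2306.16370.
\bibitem{KM} M.\ S.\ Kurili\'c, N.\ Mora\v ca, Reversibility of disconnected structures, arXiv:1711.01426.
\bibitem{KMwo} M.\ S.\ Kurili\'c, N.\ Mora\v ca, Reversible disjoint unions of well orders and their inverses, arXiv:1711.07053.
\bibitem{KMseq} M.\ S.\ Kurili\'c, N.\ Mora\v ca, Reversible sequences of cardinals, reversible equivalence relations, and similar structures, arXiv:1709.09492.
\end{thebibliography}
\end{document}
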